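\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\sss}{\mathbf{s}}

\begin{document}

\title{On taut foliations of knot exteriors in L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabai proved that a minimal genus Seifert surface for a knot in
$S^3$ is a leaf of a taut foliation which meets the boundary of the
knot exterior in circles. We prove that, for a null-homologous knot
of genus at least two with irreducible exterior in any L-space, such
a foliation exists if and only if the zero surgery is irreducible.
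Thin position is replaced by a dimension count in sutured Floer
homology.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nontrivial knot in $S^3$ and $F$ a minimal genus Seifert
surface. In \cite{Ga1}, Gabai constructed a taut foliation of the
exterior of $K$ which has $F$ as a leaf. That construction may create
holonomy on the boundary torus. In \cite[Theorem~3.1]{Ga3} he showed
that the holonomy can be avoided, so that the boundary is foliated by
circles and the foliation extends over the zero surgery. This is the
theorem behind his proof of Property~R. It is also the input to the
constructions of taut foliations on small surgeries by
Li--Roberts~\cite{LR} and Massoni~\cite{Ma}. Its proof puts the knot
in thin position with respect to a family of 2-spheres, and so does
not apply in a general 3-manifold.

Floer homology has carried some consequences of the theorem beyond
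$S^3$. For a null-homologous knot in an L-space, the zero surgery
still determines the genus and fiberedness; see
Ozsv\'ath--Szab\'o~\cite[Corollary~4.5]{OS1} and Ni~\cite{Ni1,Ni2},
who calls this Property~G. These arguments do not produce a
foliation of the knot exterior by leaves which can be capped off. To
our knowledge its existence was not known for knots in lens spaces or
in the Poincar\'e sphere. We prove the following:

\begin{thm}\label{Lspace}
Let $K$ be a null-homologous knot with irreducible exterior $X$ in an
L-space $Y$, and let $F$ be a minimal genus Seifert surface, of genus
$g\geq 2$. Then $F$ is a leaf of a co-oriented taut foliation of $X$
which meets $\bdry X$ in circles if and only if the zero surgery
$Y_0(K)$ is irreducible.
\end{thm}

In contrast with $S^3$, the zero surgery can be reducible; an example
in a lens space is given in Section~\ref{knots}.

Theorem~\ref{Lspace} follows from a criterion which does not mention
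the meridian. Let $X$ be an irreducible rational homology solid
torus. Let $F$ be a connected norm-minimizing surface which generates
$H_2(X,\bdry X)$ and whose boundary curves are coherently oriented.
Write $\widehat X$ for the Dehn filling along the slope of $\bdry F$,
and $\widehat F\subset\widehat X$ for the capped-off surface. Write
$X\setminus F$ for the sutured manifold obtained by cutting along
$F$. For a closed connected surface $R\subset Z$ of genus $g$, let
$HF^+(Z|R)$ be the sum of the groups $HF^+(Z,\sss)$ with $\langle
c_1(\sss),[R]\rangle=2g-2$.

\begin{thm}\label{criterion}
Suppose that $F$ has genus $g\geq2$, that $\widehat X$ is
irreducible, and that
$$\dim SFH(X\setminus F)=\dim HF^+(\widehat X|\widehat F).$$
Then $\widehat X$ has a co-oriented taut foliation which has
$\widehat F$ as a leaf and is transverse to the core of the filling.
\end{thm}

The closest earlier results are those of Ni--Wu~\cite{NW} and
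Ni--Vafaee~\cite{NV}, who use equalities of this kind to compare the
Thurston norms and fibrations of a knot exterior and its filling. The
new point is that the equality persists through an entire sutured
hierarchy, when the filling is carried along. Hierarchies which keep
track of a collection of arcs go back to Scharlemann~\cite{Sc}. The
induction on the dimension of $SFH$ is modeled on
Juh\'asz~\cite{Ju3}.

We fall short of Gabai's theorem in two respects: genus one is not
treated, and we do not claim that the foliations have finite depth.
Our criterion also does not settle Ni's conjecture
\cite[Conjecture~1.9]{Ni2} that null-homotopic knots in arbitrary
3-manifolds have Property~G.

Section~\ref{review} collects what we need about sutured manifolds.
In Section~\ref{marked} we prove a sutured version of
Theorem~\ref{criterion}. In Section~\ref{knots} we pass from the
closed surface $\widehat F$ to the sutured setting and prove both
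theorems.

\section{Sutured manifolds and their Floer homology}\label{review}

All manifolds are compact and oriented. Floer homology is taken over
$\F=\Z/2\Z$, and this includes the definition of an L-space.
Foliations are co-oriented and of class $C^0$.

Our sutured manifolds $(M,\gamma)$ have only annular sutures. The
positive normal of $R(\gamma)=R_+\cup R_-$ points out of $M$ along
$R_+$ and into $M$ along $R_-$. We call $(M,\gamma)$ {\em balanced}
if it has no closed components, every component of $\bdry M$ contains
a suture, and $\chi(R_+)=\chi(R_-)$ on every component of $M$.
Decomposing surfaces are as in \cite{Ju2}. In particular, a circle of
$\bdry S$ in $\gamma$ is oriented like the suture, no circle of
$\bdry S$ bounds a disk in $R(\gamma)$, and no component of $S$ is a
disk with boundary in $R(\gamma)$.

Let $S$ be a decomposing surface without closed components. We call
$S$ {\em nice} if, for each component $V$ of $R(\gamma)$, the closed
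curves of $S\cap V$ are parallel, coherently oriented, and nonzero in
$H_1(V)$. We call it {\em groomed} if each $S\cap V$ consists either
of parallel, coherently oriented, nonseparating closed curves, or of
arcs which meet each component of $\bdry V$ with only one sign. A
{\em horizontal} surface has one boundary circle in each suture and
no others, is homologous to $R_+$ in $H_2(M,\gamma)$, and has the
same Euler characteristic as $R_+$. Groomed and horizontal surfaces
are nice. If $M'$ is the result of cutting along $S$, then
$H_2(M')\to H_2(M)$ is injective, since $H_2(S)=0$.

A sutured manifold is {\em horizontally prime} if every horizontal
surface is parallel to $R_+$ or $R_-$. It is {\em reduced} if every
incompressible product annulus is parallel to a suture.

The set $\Spinc(M,\gamma)$ consists of homology classes of nowhere
zero vector fields which are positively transverse to $R(\gamma)$ and
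vertical along $\gamma$. It is a torsor over $H_1(M)$. A class is
{\em outer} for $S$ if it has a representative which is nowhere
opposite to the positive normal of $S$. Denote the set of outer
classes by $O_S$.

\begin{thm}[Gabai, Juh\'asz, Ni]\label{facts}
Let $(M,\gamma)$ be connected and balanced.
\be
\item If $M$ is irreducible, it is taut if and only if
$SFH(M,\gamma)\neq0$, and a product if and only if $\dim
SFH(M,\gamma)=1$. Decomposing along a product disk does not change
$SFH$ {\em \cite{Ju1,Ju2,Ni1}}.
\item If a nice surface $S$ decomposes $(M,\gamma)$ into a balanced
$(M',\gamma')$, then $SFH(M',\gamma')\simeq\bigoplus_{\sss\in
O_S}SFH(M,\gamma,\sss)$ {\em \cite[Theorem~1.3]{Ju2}}.
\ee
Suppose in addition that $(M,\gamma)$ is taut and $H_2(M)=0$.
\be
\setcounter{enumi}{2}
\item Every nonzero class in $H_2(M,\bdry M)$ contains a groomed
surface which gives a taut decomposition
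{\em \cite[Lemma~0.7]{Ga2}, \cite{Ju3}}.
\item Finitely many horizontal surfaces cut $M$ into taut,
horizontally prime pieces. A finite sequence of taut decompositions,
along horizontal surfaces and incompressible product annuli, cuts $M$
into pieces which are reduced and horizontally prime
{\em \cite{Ju3}}.
\item If $M$ is reduced, horizontally prime and not a product, then
the differences of the classes $\sss$ with $SFH(M,\gamma,\sss)\neq0$
span $H_1(M;\Q)$ {\em \cite{Ju3}}.
\ee
\end{thm}

\begin{lemma}\label{coset}
In the situation of Theorem~\ref{facts}(2), $O_S$ is a coset of the
group of classes in $H_1(M)$ which have intersection number zero with
every component of $S$.
\end{lemma}

\begin{proof}
A vector field for $(M',\gamma')$ glues up to an outer field, so
$O_S$ is nonempty. Two outer fields are homotopic over $S$ relative
to $\bdry S$, so their difference class has intersection number zero
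with each component. Conversely, such a class is represented by a
link disjoint from $S$. An outer field can be changed by this class
inside a neighborhood of the link.
\end{proof}

Let $c$ be a nonseparating closed curve in a component $V$ of
$R_\pm$. To {\em fold} along $c$ is to add two sutures parallel to
$c$, with an annulus of $R_\mp$ between them. The name is borrowed
from convex surface theory.

\begin{lemma}\label{fold}
Folding a balanced sutured manifold doubles $\dim SFH$.
\end{lemma}

\begin{proof}
Decompose the folded manifold along a pushed-in copy of $V$. This
surface is connected and separating, so every class is outer by
Lemma~\ref{coset}. The result is the union of $(M,\gamma)$ and a
folded copy of $V\times I$. Choose two arcs in $V$ which cut off an
annular neighborhood of $c$. The corresponding product disks split
the second piece into products and a solid torus with four
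longitudinal sutures. The latter has $\dim SFH=2$.
\end{proof}

For closed surfaces we use the results of Kronheimer--Mrowka
\cite{KM}, transported to $HF^+$ by the isomorphism of \cite{KLT}.
A {\em closure} of a balanced $(M,\gamma)$ is formed as follows.
Attach $T\times I$ along $\gamma$, where $T$ is a connected surface
of large genus, and identify the two resulting boundary components.
This gives a closed manifold $W$ containing a closed surface
$\overline R$.

\begin{thm}[Kronheimer--Mrowka, Lekili]\label{closed}
\mbox{}
\be
\item For any closure, $SFH(M,\gamma)\simeq HF^+(W|\overline R)$
{\em \cite{KM,Le}}.
\item Let $R_i\subset Z_i$, $i=1,2$, be connected nonseparating
surfaces of the same genus $g\geq2$ in closed connected 3-manifolds.
Form $Z$ by cutting along both surfaces and gluing the two pieces to
each other. Then
$$HF^+(Z|R_1)\simeq HF^+(Z_1|R_1)\otimes HF^+(Z_2|R_2)$$
{\em \cite[Theorem~3.3]{KM}}.
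\ee
\end{thm}

The isomorphism in (2) comes from a cobordism which is a product away
from $R_1\cup R_2$. It therefore preserves the value of $c_1$ on any
surface disjoint from $R_1\cup R_2$. For the fiber $R$ of a surface
bundle $Z$, the group $HF^+(Z|R)$ is one-dimensional. So (2) also
shows that $\dim HF^+(Z|R)$ is unchanged by cutting and regluing
along $R$.

\section{Attaching 2-handles along sutures}\label{marked}

\subsection{Definitions and the sutured theorem}
A {\em marking} of $(M,\gamma)$ is a set $B$ of sutures, each with a
positive integer weight $w_b$. The {\em filling} $N=M[B]$ is the
sutured manifold obtained by attaching a 2-handle $D^2\times I$ along
each $b\in B$ and keeping the other sutures. Let $\beta_b$ be the
cocore of the handle, oriented from $R_-$ to $R_+$, and let
$\beta=\bigcup_b\beta_b$. For $A\in H_2(N)$ we write
$$A\cdot\beta=\sum_{b\in B}w_b\,(A\cdot\beta_b).$$

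Fix a rational number $\kappa<0$. The marking is {\em homogeneous} if
$$\langle c_1(\sss),A\rangle=\kappa\,(A\cdot\beta)
\quad\mbox{for all } A\in H_2(N)\mbox{ and }\sss\in\Spinc(N).$$
Here $c_1(\sss)$ is the Euler class of the plane field orthogonal to
a representative of $\sss$. A connected marked sutured manifold is
{\em simple} if the following hold:
\be
\item[(S1)] $M$ is taut and balanced, $H_2(M)=0$, and $N$ is
irreducible and balanced.
\item[(S2)] The marking is homogeneous.
\item[(S3)] There is no closed connected surface $\Sigma\subset N$
which meets $\beta$, meets it only positively, and has
$\chi(\Sigma)=\kappa\,(\Sigma\cdot\beta)$.
\item[(S4)] $\dim SFH(M)=\dim SFH(N)$.
\ee
Conditions (S2) and (S3) are automatic when $H_2(N)=0$. If $M$ is
simple, then $N$ is taut by Theorem~\ref{facts}(1).

A foliation of $N$ is {\em good} if it has the components of $R_\pm$
as leaves, is transverse to the sutures and to their $I$-fibers, is
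positively transverse to $\beta$, and has no closed leaf of genus
less than two.

\begin{thm}\label{sutured}
The filling of a simple marked sutured manifold has a good foliation.
\end{thm}

\n {\bf Examples:} In each of the following, $M$ is taut, one suture
is marked, and $M$ fails to be simple.
\be
\item $M$ is a solid torus with four longitudinal sutures. Then $N$
is a ball with three sutures, and the dimension drops from $2$ to
$0$.
\item $M$ is a trefoil exterior with two meridional sutures. Then $N$
is a ball with one suture and $\beta$ is knotted. The dimension drops
from $3$ to $1$.
\item $M$ is a solid torus with two sutures which wind $n\geq2$ times
around it. Both dimensions equal $n$, but $N$ is a punctured lens
space.
\ee

The proof of Theorem~\ref{sutured} takes up the rest of this section.
In Section~\ref{inequality} we refine (S4) to each $\Spinc$
structure. In Section~\ref{cutting} we deduce that simplicity passes
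to the pieces of a decomposition. In Section~\ref{gluing} we show
that good foliations pass back. The induction is carried out in
Section~\ref{induction}.

\subsection{The dimension inequality}\label{inequality}
Extending vector fields vertically over the 2-handles gives a map
$\pi:\Spinc(M)\to\Spinc(N)$, which is affine over $H_1(M)\to H_1(N)$.

\begin{lemma}\label{ineq}
Suppose $M$ and $N$ are balanced and the marking is homogeneous.
Then, for each $\sss\in\Spinc(N)$,
$$\dim SFH(N,\sss)\leq\sum_{\pi(\mathbf t)=\sss}\dim SFH(M,\mathbf t).$$
\end{lemma}

\begin{proof}
Take a balanced Heegaard diagram for $M$. Cap off the boundary circle
corresponding to each $b\in B$ by a disk with center $z_b$. This is a
diagram for $N$ with the same generators, and their $\Spinc$
structures are related by $\pi$. After finger moves away from the
disks, it is admissible for $N$ and hence for $M$.

For a Whitney disk $\phi$, let $n(\phi)=\sum_b w_b\,n_{z_b}(\phi)$.
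Let $C$ be the free $\F[T]$-module on the generators in the class
$\sss$, with
$$\bdry\mathbf x=\sum_{\mathbf y}\ \sum_{\mu(\phi)=1}
\#\widehat{\mathcal M}(\phi)\,T^{n(\phi)}\,\mathbf y.$$
Setting $T=1$ gives the complex for $(N,\sss)$. Since holomorphic
disks have nonnegative multiplicities, setting $T=0$ gives the sum of
the complexes for $(M,\mathbf t)$ with $\pi(\mathbf t)=\sss$.

Let $\mathcal P$ be a periodic domain representing $A\in H_2(N)$.
Then $\mu(\mathcal P)=\langle c_1(\sss),A\rangle$. Also $n(\mathcal
P)=\epsilon\,(A\cdot\beta)$ for a universal sign $\epsilon$, because
$\beta_b$ is the flow line through $z_b$. By homogeneity,
$\mu(\phi)-\epsilon\kappa\,n(\phi)$ depends only on the endpoints of
$\phi$. It defines a $\Q$-grading on $C$ in which $\bdry$ is
homogeneous and $T$ has nonzero degree. Hence $H_*(C)$ is a sum of
copies of $\F[T]$ and modules $\F[T]/(T^k)$. The homology at $T=1$
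has dimension equal to the number of free summands, and the homology
at $T=0$ has at least this dimension.
\end{proof}

A decomposing surface $S\subset M$ is {\em adapted} if it meets the
marked sutures only in circles. Capping these circles gives a surface
$\widehat S\subset N$ which meets $\beta$ positively. If $M'$ is the
result of the decomposition, we mark the annuli into which the marked
sutures are cut, and keep their weights. The filling $N'$ of $M'$ is
then $N$ decomposed along $\widehat S$.

\begin{lemma}\label{inherit}
Suppose $M$ and $N$ are connected and balanced, and satisfy {\em
(S2)} and {\em (S4)}. Let $S$ be adapted, with $S$ and $\widehat S$
nice and with $M'$ and $N'$ balanced. Then every component of $M'$
satisfies {\em (S2)}. If $SFH(M')\neq0$, then every component also
satisfies {\em (S4)}.
\end{lemma}

\begin{proof}
A vector field on a component of $N'$ extends to $N'$ and glues up to
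a field on $N$. This gives (S2).

A vertical field is positively transverse to the capping disks, so
$\pi(O_S)\subset O_{\widehat S}$. A loop in $M$ has the same
intersection number with a component of $S$ as with the corresponding
component of $\widehat S$. Lemma~\ref{coset} now gives
$O_S=\pi^{-1}(O_{\widehat S})$. By (S4), the inequality of
Lemma~\ref{ineq} is an equality for every $\sss$. Summing over
$O_{\widehat S}$ and applying Theorem~\ref{facts}(2), we obtain $\dim
SFH(M')=\dim SFH(N')$. Both sides are products over the components,
and Lemma~\ref{ineq} applies to each factor. If the product is
nonzero, the factors are equal.
\end{proof}

\subsection{Decomposing a simple sutured manifold}\label{cutting}
Throughout this subsection $M$ is simple.

\begin{lemma}\label{groomed}
Let $S$ be an adapted surface, groomed or horizontal, which gives a
taut decomposition. Then $\widehat S$ has no closed components, and
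every component of $M'$ is simple.
\end{lemma}

\begin{proof}
A closed component $\Sigma$ of $\widehat S$ would meet $\beta$, and
only positively. For $\sss\in\pi(O_S)$ we would have
$\chi(\Sigma)=\langle c_1(\sss),[\Sigma]\rangle
=\kappa\,(\Sigma\cdot\beta)$, contradicting (S3).

Nonseparating curves stay nonseparating after capping. Since $N$ is
taut, they do not bound disks in $N$. Thus $\widehat S$ is a nice
decomposing surface. By the form of $\bdry S$, every component of
$R_\pm$ in $M'$ and in $N'$ has nonempty boundary. On each component
of $M'$ we have $\chi(R_+)=\chi(R_-)$ by tautness, and filling
preserves this equality. So $M'$ and $N'$ are balanced.

A sphere in $N'$ bounds a ball in $N$. This ball contains no
component of $\widehat S$, since these all have boundary. Hence $N'$
is irreducible, and (S1) holds. Condition (S3) passes to
submanifolds. Conditions (S2) and (S4) follow from
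Lemma~\ref{inherit}.
\end{proof}

\begin{lemma}\label{annulus}
Let $A\subset M$ be an incompressible product annulus, and let $M'$
be the result of the taut decomposition along $A$. One of the
following holds.
\be
\item Both curves of $\bdry A$ are essential in $R_\pm(N)$, and every
component of $M'$ is simple.
\item $A$ cuts off a copy of $D^2\times I$ from $N$, in which the
arcs of $\beta$ are vertical. The other component $M_0$ of $M'$ has a
simple marking, whose filling is $N$ with these arcs replaced by
$\{0\}\times I$.
\ee
In both cases $\dim SFH(M')\leq\dim SFH(M)$.
\end{lemma}

\begin{proof}
Suppose both curves are essential in $R_\pm(N)$. If one of them
bounds a subsurface of $R_\pm(N)$, that subsurface has positive
genus, and we fold $M$ and $N$ along a nonseparating curve in it.
After at most two folds, $A$ is nice in both manifolds. By
Lemma~\ref{fold} and its proof, conditions (S2) and (S4) are
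unaffected by adding or removing a fold. We apply Lemma~\ref{inherit}
and then remove the folds from $M'$ and $N'$. This gives (S2) and
(S4), and Theorem~\ref{facts}(2) gives the last assertion.
Conditions (S1) and (S3) follow as in Lemma~\ref{groomed}.

Suppose instead that one curve bounds a disk in $R_\pm(N)$. Since $N$
is taut, so does the other, and $A$ cuts off a copy of $D^2\times I$.
It contains at least one arc of $\beta$, because $A$ is
incompressible in $M$. It follows that $A$ is nice in $M$. Write
$M'=M_0\sqcup M_1$ with $M_1\subset D^2\times I$. Mark the new suture
of $M_0$, and give it the sum of the weights of the arcs in
$D^2\times I$. The filling of $M_0$ is $N$. The numbers
$A'\cdot\beta$, for $A'\in H_2(N)$, are unchanged, so the new marking
is homogeneous. By Theorem~\ref{facts}(2) and Lemma~\ref{ineq},
\begin{align*}
\dim SFH(M)&\geq\dim SFH(M_1)\cdot\dim SFH(M_0)\\
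&\geq\dim SFH(M_1)\cdot\dim SFH(N).
\end{align*}
Since $M_1$ is taut and $M$ satisfies (S4), we conclude that $M_0$
satisfies (S4) and $\dim SFH(M_1)=1$. Hence $M_1$ is a product, so
the arcs are vertical for a suitable product structure on $D^2\times
I$. A surface meeting $\{0\}\times I$ positively can be isotoped to
meet all these arcs positively. So $M_0$ also satisfies (S3).
\end{proof}

\subsection{Regluing foliations}\label{gluing}
The next lemma is Gabai's construction from \cite[Section~5]{Ga1}. We
recall it in order to follow the arcs $\beta$. Here $R_\pm(N)$ is
allowed to have closed components of genus at least two.

\begin{lemma}\label{reglue}
Suppose $R_\pm(N)$ is incompressible. Let $\widehat S$ be a
decomposing surface without closed components which meets $\beta$
positively. Assume that, for each component $V$ of $R_\pm(N)$, the
set $C=\widehat S\cap V$ is either as in the definition of a groomed
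surface or a single essential separating curve. If $N'$ has a good
foliation, then so does $N$.
\end{lemma}

\begin{proof}
Identify the two copies of $\widehat S$. The pieces of $\beta$ join
up to transverse arcs. The resulting foliation of $N$ has the
required boundary behavior except along each $C$. There the boundary
has a step $C\times I$, foliated transversely to the $I$-fibers. We
remove the steps one component $V$ at a time.

In the groomed case, with $C\neq\emptyset$, let $V_1,V_2,\dots$ be
copies of $V$ cut along $C$. Let $C_n^\pm\subset\bdry V_n$ be the two
copies of $C$, where $C_n^-$ corresponds to the foot of the step.
Form a surface $E$ by gluing $C_n^+$ to $C_{n+1}^-$ for all $n$.
Every component of $V_n$ meets both $C_n^+$ and $C_n^-$, so every
component of $E$ is noncompact. Thus $E$ deformation retracts to a
graph containing $C_1^-$. The foliation of the step, placed on
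$C_1^-\times I$, therefore extends to a foliation of $E\times I$
transverse to the fibers. Stack the pieces $V_n\times I$ over $V$ in
order, each filling the step left by the previous one. Let their
thickness tend to zero, and add a copy of $V$ as the limit leaf.

If $C$ is a separating curve, let $V'$ be the side of $C$ at the foot
of the step. It is not a disk. If $V'$ has another boundary
component, the foliation of the step extends over $V'\times I$ as
before. Otherwise $V'$ has positive genus, and the foliation extends
because every orientation-preserving homeomorphism of $I$ is a
commutator. Attaching $V'\times I$ removes the step.

In both cases we extend $\beta$ along the $I$-fibers. A closed leaf
of the new foliation is a closed leaf of the old one, or a component
of $R_\pm(N)$, or contains a finite cover of some $V'$ of positive
genus. In the last case its fundamental group has nonabelian image in
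$\pi_1(N)$. Hence every closed leaf has genus at least two.
\end{proof}

\subsection{The induction}\label{induction}

\begin{proof}[Proof of Theorem~\ref{sutured}.]
We use induction on $d=\dim SFH(M)$. If $d=1$, then $M$ is a product.
So $N$ is a product in which $\beta$ is vertical, and the product
foliation is good.

Let $d>1$, and follow the sequence of decompositions in
Theorem~\ref{facts}(4). By Lemmas~\ref{groomed} and~\ref{annulus},
the pieces stay simple and their dimensions are at most $d$. When
Lemma~\ref{annulus}(2) occurs, we continue with $M_0$ alone. A good
foliation for $M_0$ gives one for $M$, since parallel copies of a
transverse arc are transverse. In all other cases good foliations
pull back by Lemma~\ref{reglue}. We may therefore assume that $M$ is
reduced and horizontally prime, and not a product.

We claim that $H^1(N)\neq0$. Otherwise $\bdry N$ consists of spheres.
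Being taut, $N$ is then a ball with one suture, and (S4) makes $M$ a
product.

A nonzero class in $H^1(N)$ restricts to a nonzero class $\alpha\in
H^1(M)\simeq H_2(M,\bdry M)$ which vanishes on the marked sutures.
Let $S$ be a groomed surface in this class which gives a taut
decomposition. Since $S$ crosses each suture with only one sign, it
does not cross the marked ones. In other words, $S$ is adapted. By
Lemma~\ref{groomed}, the components of $M'$ are simple.

By Lemma~\ref{coset}, $\alpha$ vanishes on differences of elements of
$O_S$. By Theorem~\ref{facts}(5), the support of $SFH(M)$ is
therefore not contained in $O_S$. Hence $\dim SFH(M')<d$. By
induction $N'$ has a good foliation, and by Lemma~\ref{reglue} so
does $N$.
\end{proof}

\section{Seifert surfaces and the zero surgery}\label{knots}

Theorem~\ref{sutured} does not apply directly to $X\setminus F$,
because filling all of its sutures leaves none. We restore some by
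folding.

Let $N$ be a connected cobordism between closed connected surfaces
$\Sigma_-$ and $\Sigma_+$ of the same genus $g\geq2$. Glue $\Sigma_+$
to $\Sigma_-$ to obtain a closed manifold $Z$, and set $h(N)=\dim
HF^+(Z|\Sigma_+)$. By Theorem~\ref{closed}(2), this number is
independent of the gluing and is multiplicative under stacking. Let
$N^f$ be the balanced sutured manifold obtained from $R_\pm=\Sigma_\pm$
by folding once on each side.

\begin{lemma}\label{four}
$\dim SFH(N^f)\geq4\,h(N)$.
\end{lemma}

\begin{proof}
First let $N=\Sigma\times I$, folded along $c\times\{0,1\}$. Since
$g\geq2$, there is a curve $c'$ disjoint from $c$ such that $c\cup
c'$ is nonseparating. Decomposing along the nice annulus $c'\times I$
gives a product folded twice. By Lemma~\ref{fold}, $\dim
SFH((\Sigma\times I)^f)\geq4$.

Let $(W,\overline R)$ be a closure of $(\Sigma\times I)^f$, with
auxiliary surface $T$. The surface $\Sigma_0=\Sigma\times\{\frac12\}$
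is nonseparating in $W$ and disjoint from $\overline R$. Let
$A_\pm\subset\Sigma_\pm$ be the annuli of the folds, so that
$$\overline R=(\Sigma_+-A_+)\cup A_-\cup T.$$
Replacing $\Sigma_+-A_+$ by $A_+$ gives a closed connected surface
$\Sigma'$ with
$$[\overline R]=[\Sigma_0]+[\Sigma'],\qquad
\chi(\overline R)=\chi(\Sigma_0)+\chi(\Sigma').$$
The adjunction inequalities for $\Sigma_0$ and $\Sigma'$ show that
$HF^+(W|\overline R)$ is a summand of $HF^+(W|\Sigma_0)$. By
Theorem~\ref{closed}(1), this summand has dimension at least $4$.

For general $N$, cut $W$ along $\Sigma_0$ and insert $N$, choosing
the gluing maps so that the folds lie on the prescribed curves. The
result $(W',\overline R)$ is a closure of $N^f$. The isomorphism of
Theorem~\ref{closed}(2) preserves the value of $c_1$ on $\overline
R$. Hence $\dim HF^+(W'|\overline R)\geq4\,h(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}.]
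Let $p$ be the number of components of $\bdry F$, and set
$\kappa=(2-2g)/p$. The sutured manifold $X\setminus F$ is taut, and
its second homology vanishes because $H_2(X)=0$. By hypothesis
$HF^+(\widehat X|\widehat F)\neq0$. So every connected surface of
genus $g$ homologous to $\widehat F$ is norm-minimizing, and hence
incompressible.

\s\n {\em Step 1: layers.}
Cut $X\setminus F$ along horizontal surfaces into horizontally prime
layers $M_1,\dots,M_m$. These surfaces are connected and have genus
$g$, since $[F]$ generates $H_2(X,\bdry X)$. Mark all $p$ sutures of
$M_i$ with weight one, and let $N_i\subset\widehat X$ be the filling.
It is irreducible, since no ball in $\widehat X$ contains a
nonseparating surface.

The group $H_2(N_i)$ is generated by a boundary component. Every
class in $\Spinc(N_i^f)$ evaluates to $2-2g$ on this generator, which
meets $\beta$ in $p$ points. So the marking of the folded manifold
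$M_i^f$ is homogeneous. For any choice of the two folds,
Lemmas~\ref{four}, \ref{ineq} and~\ref{fold} give
\begin{equation}\label{squeeze}
4\,h(N_i)\leq\dim SFH(N_i^f)\leq\dim SFH(M_i^f)=4\dim SFH(M_i).
\end{equation}
The product of the numbers $h(N_i)$ is $\dim HF^+(\widehat X|\widehat
F)$. By Theorem~\ref{facts}(2) and Lemma~\ref{coset}, the product of
the numbers $\dim SFH(M_i)$ is $\dim SFH(X\setminus F)$. These
products are equal and nonzero. Hence equality holds throughout
\eqref{squeeze} for every $i$.

\s\n {\em Step 2: the first decomposition.}
Fix a layer and drop the index. The image of $H^1(N;\Q)$ in
$H^1(\Sigma_+;\Q)\oplus H^1(\Sigma_-;\Q)$ is Lagrangian, so it is
contained in neither summand. We can therefore choose a class in
$H^1(N)$ which is nonzero on both $\Sigma_+$ and $\Sigma_-$.
Represent its restriction to $M$ by a groomed surface $S$ which gives
a taut decomposition $M\rightsquigarrow M'$. Then $S$ is adapted, and
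$\widehat S$ meets each of $\Sigma_\pm$ in a nonempty family of
parallel, coherently oriented, nonseparating curves.

We claim that no surface $\Sigma\subset N$ as in (S3) is disjoint
from all components of $\widehat S$ with boundary. Such a $\Sigma$ is
homologous to a positive multiple of $\Sigma_+$. It is separating and
connected, so the multiple is one. It then meets each arc of $\beta$
once and has genus $g$, which means that $\Sigma\cap M$ is
horizontal. Since $M$ is horizontally prime, $\Sigma$ is parallel to
a boundary component, say $\Sigma_+$. The components of $\widehat S$
which meet $\Sigma_+$ lie in the product region between the two. So
$\widehat S\cap\Sigma_+$ is null-homologous in $\Sigma_+$, a
contradiction.

The claim gives (S3) for $N'$. As in Lemma~\ref{groomed}, it also
shows that $\widehat S$ has no closed components, and (S1) follows.

Since $g\geq2$, we can fold along curves which are disjoint from
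$\bdry\widehat S$ and nonseparating in $\Sigma_\pm-\bdry\widehat S$.
Then $S$ and $\widehat S$ are nice in $M^f$ and $N^f$. By Step~1,
Lemma~\ref{inherit} applies to $M^f$. Removing the folds from the
pieces, we see that the components of $M'$ satisfy (S2) and (S4).
They are therefore simple.

\s\n {\em Step 3: the foliation.}
By Theorem~\ref{sutured} and Lemma~\ref{reglue}, each $N_i$ has a
good foliation. Stacking them gives a foliation of $\widehat X$ which
has $\widehat F$ as a leaf and is positively transverse to the core
of the filling. It has no torus leaves. A leaf which meets no closed
transversal is a torus \cite{Go}, so the foliation is taut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lspace}.]
If the foliation exists, it extends by meridian disks to a taut
foliation of $Y_0(K)$ with a leaf of positive genus. Then $Y_0(K)$ is
irreducible by the theorems of Novikov and Rosenberg.

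For the converse we check the hypothesis of Theorem~\ref{criterion},
following \cite[Corollary~4.5]{OS1}. By \cite[Theorem~1.5]{Ju2},
$SFH(X\setminus F)\simeq\widehat{HFK}(Y,K,g)$. By \cite{OS2},
$HF^+(Y_0(K)|\widehat F)$ is the homology of the mapping cone of
$$v+v':C\{\max(i,j-g+1)\geq0\}\to C\{i\geq0\}.$$
Here $C$ is the full knot complex, summed over the $\Spinc$
structures on $Y$. The map $v$ is the projection, and $v'$ lowers the
degree by $2g-2>0$. The kernel of $v$ is $C\{i=-1,\,j=g-1\}$, whose
homology is $\widehat{HFK}(Y,K,g)$.

The map $v_*$ is $U$-equivariant and is an isomorphism in large
degrees. Since $Y$ is an L-space, it is onto, and so $\ker
v_*\simeq\widehat{HFK}(Y,K,g)$. Choose a degree-preserving linear
right inverse $\rho$ of $v_*$. Then $(v_*+v'_*)\rho=1+v'_*\rho$ is
invertible, because $HF^+(Y)$ is bounded below in degree. Thus
$v_*+v'_*$ is onto, and its kernel, like that of $v_*$, is a
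complement of the image of $\rho$. This proves the required equality
of dimensions.

Theorem~\ref{criterion} now gives a taut foliation of $Y_0(K)$
transverse to the core of the surgery. A thin neighborhood of the
core is foliated by meridian disks. Removing it leaves the desired
foliation of $X$.
\end{proof}

\n {\bf Example:} Let $Y$ be the lens space obtained by $9$-surgery
on the torus knot $T_{2,5}$. Let $K\subset Y$ be a Seifert longitude
of $T_{2,5}$, lying on the boundary of the surgery torus. Then $K$ is
null-homologous of genus two. Its exterior is the union of the
exterior of $T_{2,5}$ and a cable space, and so is irreducible. The
zero surgery on $K$ is the connected sum of $S^3_0(T_{2,5})$ and a
lens space of order $9$. Thus the irreducibility of $Y_0(K)$ in
Theorem~\ref{Lspace} is not automatic.

\end{document}
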